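# Partial Hölder regularity for elliptic systems with Orlicz growth by a single blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isernia, Leone and Verde proved that weak solutions of degenerate elliptic systems $-\operatorname{div}a(x,u,Du)=b(x,u,Du)$ with Orlicz growth and VMO coefficients are Hölder continuous, with every exponent below one, on an open set of full measure. We give a short proof based on one blow-up and one iteration. It uses no Caccioppoli inequality, higher integrability, Lipschitz truncation or harmonic approximation lemma. About the model systems we need only the qualitative fact that their solutions are $C^1$.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open and bounded, and let $\mathbb M=\mathbb R^{N\times n}$. For a ball $B$, we write $\langle f\rangle_B$ for the mean of $f$ on $B$, and $\theta B$ for the concentric ball with $\theta$ times the radius. We set $B_r=B_r(0)$.

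Let $\varphi\in C^1[0,\infty)\cap C^2(0,\infty)$ be an $N$-function with
$$p-1\le \frac{t\varphi''(t)}{\varphi'(t)}\le q-1\qquad(t>0),$$
where, without loss of generality, $1<p\le2\le q<\infty$.

Let $a:\Omega\times\mathbb R^N\times\mathbb M\to\mathbb M$ and $b:\Omega\times\mathbb R^N\times\mathbb M\to\mathbb R^N$ be Borel, with $a(x,v,\cdot)$ differentiable away from $0$. We assume the following, with constants $\nu,\Lambda,L,\rho_0>0$ and $\beta\in(0,1]$.

- **(H1)** $|a(x,v,\xi)|\le\Lambda\varphi'(|\xi|)$.
- **(H2)** $D_\xi a(x,v,\xi)\zeta\cdot\zeta\ge\nu\varphi''(|\xi|)|\zeta|^2$ for $\xi\ne0$.
- **(H3)** $|D_\xi a(x,v,\xi)|\le\Lambda\varphi''(|\xi|)$ for $\xi\neq0$.
- **(H4)** $|D_\xi a(x,v,\xi+\zeta)-D_\xi a(x,v,\xi)|\le\Lambda\varphi''(|\xi|)(|\zeta|/|\xi|)^\beta$ for $0<|\zeta|\le|\xi|/2$.
- **(H5)** $|a(x,v,\xi)-a(x,v',\xi)|\le\Lambda\,\omega(|v-v'|)\,\varphi'(|\xi|)$.
- **(H6)** $\big\langle|a(\cdot,v,\xi)-\langle a(\cdot,v,\xi)\rangle_B|\big\rangle_B\le\Lambda W(r)\varphi'(|\xi|)$ for all balls $B\Subset\Omega$ of radius $r\le\rho_0$.
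- **(H7)** $|b(x,v,\xi)|\le L\varphi'(|\xi|)$.
- **(H8)** $a(x,v,t\xi)/\varphi'(t)\to\xi$ as $t\downarrow0$, uniformly in $x$, $v$ and $|\xi|=1$.

Here $\omega,W:[0,\infty)\to[0,\infty)$ are nondecreasing and tend to $0$ at $0$, and $\omega$ is concave.

These are the hypotheses of [ILV], with two differences. Our (H6) is the integrated form of their pointwise VMO condition, and is implied by it. In (H8) we have corrected the misprint $|\xi|$ to $\xi$, which is the form used in their proof.

Let $V(\xi)=\sqrt{\varphi'(|\xi|)/|\xi|}\,\xi$, a homeomorphism of $\mathbb M$. For $u\in W^{1,\varphi}(\Omega,\mathbb R^N)$ and $B\Subset\Omega$ put
$$M(B)=1+|\langle V(Du)\rangle_B|,\qquad E(B)=\frac{\big\langle|V(Du)-\langle V(Du)\rangle_B|^2\big\rangle_B^{1/2}}{M(B)} .$$

**Theorem 1.** *Assume (H1)–(H8), and let $u\in W^{1,\varphi}(\Omega,\mathbb R^N)$ be a weak solution of*
$$-\operatorname{div}a(x,u,Du)=b(x,u,Du).$$
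*Then the set*
$$\Omega_0=\Big\{x\in\Omega:\ \liminf_{r\to0}\big[E(B_r(x))+rM(B_r(x))^2\big]=0\Big\}$$
*is open, $|\Omega\setminus\Omega_0|=0$, and $u\in C^{0,\alpha}_{\rm loc}(\Omega_0,\mathbb R^N)$ for every $\alpha\in(0,1)$. Moreover $\Omega\setminus\Omega_0\subset\Sigma_1\cup\Sigma_2$, where*
$$\Sigma_1=\Big\{x:\liminf_{r\to0}\big\langle|V(Du)-\langle V(Du)\rangle_{B_r(x)}|^2\big\rangle_{B_r(x)}>0\Big\},\qquad
\Sigma_2=\Big\{x:\limsup_{r\to0}|\langle Du\rangle_{B_r(x)}|=\infty\Big\}.$$

This contains the main theorem of [ILV], where Hölder continuity is likewise meant locally, together with the description of the singular set given there.

### 1.2. Previous work

For power growth, partial Hölder continuity with merely continuous coefficients is due to Foss and Mingione [FM]. Bögelein, Duzaar, Habermann and Scheven [BDHS] allowed VMO coefficients, and Bögelein [B] treated degenerate functionals. For Orlicz growth, Ok [O1] treated nondegenerate superquadratic systems, Goodrich, Scilla and Stroffolini [GSS] treated quasiconvex functionals, and Isernia, Leone and Verde [ILV] proved the result above. They later allowed right-hand sides of critical growth [ILV2].

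The proof in [ILV] follows the two-regime scheme of Duzaar and Mingione [DM]. It requires:

1. a Caccioppoli inequality, an Orlicz Sobolev–Poincaré inequality and Gehring's lemma;
2. an $\mathcal A$-harmonic and a $\varphi$-harmonic approximation lemma, which rest on Lipschitz truncation and, for the first, on Calderón–Zygmund estimates in Orlicz spaces;
3. quantitative estimates for linear systems and for the $\varphi$-Laplace system;
4. separate decay lemmas and iterations for the degenerate and nondegenerate regimes, and an argument that switches between them.

The two-regime scheme is also used in [GSS] and in later work such as [OSS]. The $\mathcal A$-harmonic approximation step was revisited in [BGIK]. I know of no earlier proof of Theorem 1 that avoids this scheme.

### 1.3. What is new

The contribution is the proof. Items 1 and 2 are not needed, item 3 is reduced to qualitative $C^1$ regularity, and item 4 becomes one decay statement and one iteration. Three observations make this possible.

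- One rescaling covers both regimes. They differ only in the form of the limit system.
- With Minty's argument, the coefficients are frozen only at *constant* matrices and never at $Du$. Higher integrability is therefore unnecessary.
- The ratio of consecutive radii may depend on the ball. No decay rate for the limit system is therefore needed.

The exponent $\alpha$ enters only after the iteration, so one explicit open set serves for all $\alpha$. In [ILV] the smallness thresholds, and hence the neighbourhoods constructed, depend on $\alpha$.

The individual devices are classical. Blow-up proofs without Caccioppoli inequalities appear in Evans–Gariepy [EG] and Hamburger [H]. Esposito and Mingione [EM] used blow-up for degenerate problems. Dividing the excess by one plus the size of the mean is an idea of [FM]. Lemma 3 combines the div–curl lemma of Murat and Tartar [Mu] with Minty's trick [Mi], for a varying sequence of Orlicz functions.

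### 1.4. Results quoted

Besides textbook facts about Sobolev functions, we use two results. Both are also used, in stronger form, in [ILV].

**(R1) Weyl's lemma.** *If $\mathcal A:\mathbb M\to\mathbb M$ is linear and positive definite, every $W^{1,1}_{\rm loc}$ distributional solution of $\operatorname{div}(\mathcal ADh)=0$ is smooth.*

**(R2) Uhlenbeck's theorem in Orlicz form** (Diening, Stroffolini and Verde [DSV, Section 6]). *Let $\Phi\in C^1[0,\infty)\cap C^2(0,\infty)$ be an $N$-function such that $t\Phi''(t)$ is comparable to $\Phi'(t)$ and*
$$|\Phi''(t+s)-\Phi''(t)|\le C\Phi''(t)(|s|/t)^\beta\qquad(|s|<t/2).\tag{1.1}$$
*Then every weak solution $h\in W^{1,\Phi}_{\rm loc}$ of $\operatorname{div}\big(\Phi'(|Dh|)Dh/|Dh|\big)=0$ is $C^1$.*

We do not assume (1.1) for $\varphi$. We apply (R2) only to a blow-up limit, for which we verify it.

## 2. Elementary inequalities

We write $X\simeq Y$ if $C^{-1}X\le Y\le CX$. Let $\mathcal N$ be the class of $\psi\in C^1[0,\infty)$ with $\psi(0)=\psi'(0)=0$ and
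$$0<m^{p-1}\psi'(t)\le\psi'(mt)\le m^{q-1}\psi'(t)\qquad(t>0,\ m\ge1).\tag{2.1}$$
Such a $\psi$ is convex, and
$$\psi(mt)\le m^q\psi(t),\qquad \psi(t)\le t\psi'(t)\le q\psi(t),\qquad \psi'(s)\,t\le q\psi(s)+q\psi(t).\tag{2.2}$$
The first two follow by integrating (2.1). For the third, use $\psi'(s)t\le\max\{s\psi'(s),t\psi'(t)\}$.

Call $\psi\in\mathcal N$ *normalized* if $\psi'(1)=1$. In that case
$$t^p\le1+q\psi(t),\qquad\psi(t)\le1+t^q.\tag{2.3}$$
By (2.1) and Arzelà–Ascoli, every sequence of normalized functions has a subsequence converging in $C^1_{\rm loc}[0,\infty)$ to a normalized function.

The function $\varphi$ lies in $\mathcal N$. Since $p\le2\le q$, so do its shifts $\varphi_c$, $c\ge0$, defined by
$$\varphi_c(0)=0,\qquad\varphi_c'(t)=\frac{\varphi'(c+t)}{c+t}\,t .$$
The next lemma is standard (see [DE]). We include the proof.

**Lemma 2.** *Uniformly in $x,v,\xi,\zeta$,*
$$|a(x,v,\xi)-a(x,v,\zeta)|\le C\varphi'_{|\zeta|}(|\xi-\zeta|),$$
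$$\big(a(x,v,\xi)-a(x,v,\zeta)\big)\cdot(\xi-\zeta)\simeq\varphi_{|\zeta|}(|\xi-\zeta|)\simeq|V(\xi)-V(\zeta)|^2 .$$

*Proof.* Let $(T,f)$ be either $(a(x,v,\cdot),\varphi')$ or $(V,\sqrt{t\varphi'(t)})$. In both cases $f$ satisfies (2.1) in place of $\psi'$. The map $T$ is continuous, is $C^1$ away from $0$, and satisfies
$$|DT(z)|\le C\frac{f(|z|)}{|z|},\qquad DT(z)e\cdot e\ge C^{-1}\frac{f(|z|)}{|z|}|e|^2 .$$

Let $\xi\ne\zeta$, $R=|\zeta|+|\xi-\zeta|$ and $z_\tau=\zeta+\tau(\xi-\zeta)$. Let $\tau_0$ minimize $|z_\tau|$ on $[0,1]$. For $\tau\in[0,1]$ we have $|z_\tau|\ge|\tau-\tau_0||\xi-\zeta|$ and $R\le|z_\tau|+2|\xi-\zeta|$. Hence $\frac13|\tau-\tau_0|R\le|z_\tau|\le R$. By (2.1) and $p>1$,
$$\int_0^1\frac{f(|z_\tau|)}{|z_\tau|}\,d\tau\simeq\frac{f(R)}R .$$
Integrating $DT$ along the segment gives
$$|T(\xi)-T(\zeta)|\,|\xi-\zeta|\simeq(T(\xi)-T(\zeta))\cdot(\xi-\zeta)\simeq\frac{f(R)}R|\xi-\zeta|^2 .$$
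All the claims follow, since $\varphi_{|\zeta|}(|\xi-\zeta|)\simeq\frac{\varphi'(R)}{R}|\xi-\zeta|^2$ by (2.2). ∎

## 3. A compactness lemma

Let $p'$ and $q'$ be the conjugate exponents of $p$ and $q$. In this section, integrals without a domain are over $B_1$.

**Lemma 3.** *Let $\psi_k,\psi$ be normalized, with $\psi_k\to\psi$ locally uniformly. Let $G:\mathbb M\to\mathbb M$ be continuous. Let $F_k:B_1\times\mathbb M\to\mathbb M$ be Carathéodory maps, monotone in the second variable, such that for every $\xi\in\mathbb M$*
$$|F_k(y,\xi)-F_k(y,0)|\le C\psi_k'(|\xi|),\qquad F_k(\cdot,\xi)\to G(\xi)\ \text{ in }L^{p'}(B_1).\tag{3.1}$$
*Let $w_k\in W^{1,1}(B_1,\mathbb R^N)$ have mean zero and satisfy, with $\delta_k\to0$,*
$$\int\psi_k(|Dw_k|)\le C,\qquad-\operatorname{div}F_k(y,Dw_k)=f_k,\qquad|f_k|\le\delta_k\big(1+\psi_k'(|Dw_k|)\big).\tag{3.2}$$
*Then a subsequence converges weakly in $W^{1,p}$ to a map $w$ with $\psi(|Dw|)\in L^1(B_1)$ and $\operatorname{div}G(Dw)=0$. Moreover, for every $\xi\in\mathbb M$,*
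$$\big(F_k(y,Dw_k)-F_k(y,\xi)\big)\cdot(Dw_k-\xi)\longrightarrow\big(G(Dw)-G(\xi)\big)\cdot(Dw-\xi)\quad\text{in }\mathcal D'(B_1).\tag{3.3}$$

*Proof.* Let $h^\sigma$ denote the standard mollification of $h$ at scale $\sigma$. Below, $U\Subset B_1$ is open and $\sigma<\operatorname{dist}(U,\partial B_1)$.

**Step 1: the gradients.** By (2.3) and Poincaré's inequality, a subsequence satisfies $w_k\rightharpoonup w$ in $W^{1,p}$. For fixed $\sigma$, it follows that $Dw_k^\sigma\to Dw^\sigma$ uniformly on $U$.

Both $|Dw_k^\sigma|$ and $|w_k-w_k^\sigma|/\sigma$ are bounded by averages of translates of $|Dw_k|$. For the second, integrate $Dw_k$ along segments. Jensen's inequality therefore gives
$$\int_U\psi_k(|Dw_k^\sigma|)+\int_U\psi_k\Big(\frac{|w_k-w_k^\sigma|}\sigma\Big)\le2\int\psi_k(|Dw_k|)\le C.\tag{3.4}$$
In the first term let $k\to\infty$, then $\sigma\to0$, then $U\uparrow B_1$. Fatou's lemma gives $\psi(|Dw|)\in L^1(B_1)$.

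**Step 2: the fluxes.** Put $S_k=F_k(\cdot,Dw_k)$ and $g_k=1+|F_k(\cdot,0)|+\psi_k'(|Dw_k|)$. Then $|S_k|\le Cg_k$ and $|f_k|\le\delta_kg_k$. By Young's inequality with exponents $p',p$, together with (2.2) and (2.3),
$$\int g_kz\le C+C\int\psi_k(z)\qquad\text{for all measurable }z\ge0.\tag{3.5}$$
Since $\psi_k(z)\le1+z^q$, duality shows that $g_k$ is bounded in $L^{q'}$. Thus $f_k\to0$ in $L^{q'}$ and, along a subsequence, $S_k\rightharpoonup S$ in $L^{q'}$ with $\operatorname{div}S=0$. Also
$$\int|S|z\le C+C\int\psi(z)\qquad\text{for all measurable }z\ge0.\tag{3.6}$$
For bounded $z$ this follows from (3.5) by weak lower semicontinuity. The general case follows by monotone convergence.

If $\psi(|h|)\in L^1(B_1)$, then $|S||h|\in L^1$ by (3.6), and
$$\int_U|S|\,|h-h^\sigma|\to0\qquad(\sigma\to0).\tag{3.7}$$
Indeed, $\psi(|h-h^\sigma|)$ tends to $0$ a.e. and is dominated by $C\psi(|h|)+C(\psi(|h|))^\sigma$, which converges in $L^1(U)$. So $\int_U\psi(|h-h^\sigma|)\to0$. Taking $z=m|h-h^\sigma|\mathbf 1_U$ in (3.6) bounds the upper limit in (3.7) by $C/m$, for every $m\ge1$.

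By (3.5), the same argument applies to $g_k,\psi_k$ in place of $|S|,\psi$. So, by mollification, the equation for $w_k$ may be tested with any compactly supported map in $W^{1,\psi_k}$.

**Step 3: the product.** Let $\eta\in C_c^\infty(U)$ and test the equation with $\eta\,(w_k-w_k^\sigma)$. By (3.5) and (3.4),
$$\Big|\int\eta\,S_k\cdot(Dw_k-Dw_k^\sigma)\Big|\le C_\eta\,\sigma\int_Ug_k\frac{|w_k-w_k^\sigma|}{\sigma}\le C_\eta\,\sigma .$$
For fixed $\sigma$ we have $\int\eta\,S_k\cdot Dw_k^\sigma\to\int\eta\,S\cdot Dw^\sigma$. Letting $\sigma\to0$ and using (3.7) with $h=Dw$, we obtain
$$\int\eta\,S_k\cdot Dw_k\to\int\eta\,S\cdot Dw .$$

**Step 4: Minty's trick.** Expand the left side of (3.3). Apart from $S_k\cdot Dw_k$, each term pairs a weakly convergent factor with a strongly convergent one. Hence the left side converges in $\mathcal D'(B_1)$ to $(S-G(\xi))\cdot(Dw-\xi)$. By monotonicity, this function is nonnegative a.e.

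Using a countable dense set of $\xi$ and the continuity of $G$, we get for a.e. $y$
$$(S(y)-G(\xi))\cdot(Dw(y)-\xi)\ge0\qquad\text{for all }\xi\in\mathbb M .$$
Take $\xi=Dw(y)-\tau\zeta$, divide by $\tau$ and let $\tau\downarrow0$. Since $\zeta$ is arbitrary, $S=G(Dw)$ a.e. This gives both the limit equation and (3.3). ∎

## 4. The decay step

From now on $u$ is as in Theorem 1. By the Cauchy–Schwarz inequality,
$$\Big|\frac{M(\theta B)}{M(B)}-1\Big|\le\theta^{-n/2}E(B)\qquad(0<\theta\le1).\tag{4.1}$$
Since $|\xi|\le1+|V(\xi)|^2/\varphi'(1)$, we also have
$$\langle|Du|\rangle_B\le CM(B)^2\qquad\text{if }E(B)\le1.\tag{4.2}$$
For a ball $B$ of radius $r$, we measure the effect of the coefficients and of $b$ by
$$\kappa(B)=K\big(rM(B)^2\big),\qquad K(\tau)=\big(\omega(\tau)+W(\tau)+\tau\big)^{1/(2p')}.$$

**Proposition 4.** *There is $\varepsilon\in(0,\frac18]$ with the following property. If $B\Subset\Omega$ and $E(B)+\kappa(B)\le\varepsilon$, then for some $\theta\in[\varepsilon,\frac18]$*
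$$E(\theta B)\le\tfrac12\big(E(B)+\kappa(B)\big),\qquad M(\theta B)\le2M(B).$$

*Proof.* Suppose not. Then for each $k\ge8$ there is a ball $B^k=B_{r_k}(x_k)\Subset\Omega$ with
$$0<d_k:=E(B^k)+\kappa(B^k)\le1/k$$
for which no $\theta\in[\frac1k,\frac18]$ works. Write $M_k=M(B^k)$, and note that $r_k\le d_k^2\to0$. By (4.1), $M(\theta B^k)/M_k\to1$ for each fixed $\theta$. We therefore reach a contradiction if, along a subsequence,
$$\lim_{\theta\to0}\ \limsup_{k\to\infty}\ \frac{E(\theta B^k)}{d_k}=0.\tag{4.3}$$
We pass to subsequences without relabelling.

**Step 1: the scales.** Define $Q_k\in\mathbb M$ and $\lambda_k,\mu_k>0$ by
$$V(Q_k)=\langle V(Du)\rangle_{B^k},\qquad\mu_k=\varphi'_{|Q_k|}(\lambda_k),\qquad\lambda_k\mu_k=d_k^2M_k^2 .$$
This is possible because $\lambda\mapsto\lambda\varphi'_{|Q_k|}(\lambda)$ is a bijection of $(0,\infty)$. Put
$$s_k=|Q_k|+\lambda_k,\qquad P_k=Q_k/s_k,\qquad t_k=\lambda_k/s_k .$$
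Then $|P_k|+t_k=1$ and $\mu_k=t_k\varphi'(s_k)$, so
$$d_k=t_k\,\frac{\sqrt{s_k\varphi'(s_k)}}{1+\sqrt{|Q_k|\varphi'(|Q_k|)}} .$$
We may assume $P_k\to P$ and $t_k\to t$. The last identity has two consequences:
$$d_k\le Ct_k,\qquad\text{and}\qquad s_k\to0\ \text{ if }t>0.\tag{4.4}$$
The first is trivial if $t_k\ge\frac12$, and otherwise follows from $s_k\le2|Q_k|$. The second follows from $|Q_k|\le s_k$ and $d_k\to0$.

**Step 2: the limit field.** The functions
$$\Phi_k(\tau)=\frac{\varphi(s_k\tau)}{s_k\varphi'(s_k)},\qquad\psi_k(\tau)=\frac{\varphi_{|Q_k|}(\lambda_k\tau)}{\lambda_k\mu_k}$$
are normalized. So we may assume $\Phi_k\to\Phi$ and $\psi_k\to\psi$ in $C^1_{\rm loc}[0,\infty)$. We have $\psi_k'(\tau)=\frac{\tau}{|P_k|+t_k\tau}\Phi_k'(|P_k|+t_k\tau)$. Considering $\tau\le1$ and $\tau\ge1$ separately, we get
$$\Phi_k'(|P_k|+t_k\tau)\le1+\psi_k'(\tau).\tag{4.5}$$

The frozen field $\bar a_k(\xi)=\langle a(\cdot,\langle u\rangle_{B^k},\xi)\rangle_{B^k}$ inherits (H1)–(H4) and (H8), uniformly in $k$. Hence
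$$A_k(\xi)=\bar a_k(s_k\xi)/\varphi'(s_k)$$
satisfies (H1)–(H4) with $\Phi_k$ in place of $\varphi$. Since $\Phi_k''(\tau)\simeq\Phi_k'(\tau)/\tau$, Arzelà–Ascoli lets us assume that $A_k\to A$ in $C^1_{\rm loc}(\mathbb M\setminus\{0\})$. By (H1), the convergence is also locally uniform on $\mathbb M$, with $A(0)=0$. The limit satisfies (H2)–(H4), with other constants and with $\Phi'(|\xi|)/|\xi|$ in place of $\varphi''(|\xi|)$.

If $t=0$ then $|P|=1$. In either case, therefore, for every $\xi$,
$$G_k(\xi):=\frac{A_k(P_k+t_k\xi)-A_k(P_k)}{t_k}\ \longrightarrow\ G(\xi):=\begin{cases}DA(P)\,\xi&\text{if }t=0,\\[4pt] \dfrac{A(P+t\xi)-A(P)}t&\text{if }t>0,\end{cases}$$
and $G$ is continuous.

**Step 3: the blow-up.** For $y\in B_1$ write $x=x_k+r_ky$, and set
$$w_k(y)=\frac{u(x)-\langle u\rangle_{B^k}-r_kQ_ky}{r_k\lambda_k},\qquad F_k(y,\xi)=\frac{a(x,u(x),Q_k+\lambda_k\xi)-\bar a_k(Q_k)}{\mu_k}.$$
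Then $w_k$ has mean zero, $Du=Q_k+\lambda_kDw_k$, and
$$-\operatorname{div}F_k(y,Dw_k)=f_k:=\frac{r_k}{\mu_k}\,b(x,u,Du).$$
We check the hypotheses of Lemma 3.

By Lemma 2, $F_k$ is monotone, $|F_k(y,\xi)-F_k(y,0)|\le C\psi_k'(|\xi|)$, and
$$\langle\psi_k(|Dw_k|)\rangle_{B_1}\le C\,\frac{\langle|V(Du)-V(Q_k)|^2\rangle_{B^k}}{d_k^2M_k^2}=C\,\frac{E(B^k)^2}{d_k^2}\le C .$$
By (H7), (4.5) and (4.4),
$$|f_k|\le L\frac{r_k}{t_k}\big(1+\psi_k'(|Dw_k|)\big),\qquad\frac{r_k}{t_k}\le\frac{d_k^2}{t_k}\le Cd_k\to0 .$$

It remains to prove the convergence in (3.1). Fix $\xi$ and let $\zeta_k=Q_k+\lambda_k\xi$, so that $|\zeta_k|\le(1+|\xi|)s_k$. Then
$$F_k(y,\xi)-G_k(\xi)=\frac{\Delta_k(y)}{t_k},\qquad\Delta_k(y)=\frac{a(x,u(x),\zeta_k)-\bar a_k(\zeta_k)}{\varphi'(s_k)} .$$
By (H1), $|\Delta_k|\le C_\xi$. By Poincaré's inequality and (4.2), $\langle|u-\langle u\rangle_{B^k}|\rangle_{B^k}\le Cr_kM_k^2$. So (H5), (H6) and the concavity of $\omega$ give, for large $k$,
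$$\langle|\Delta_k|^{p'}\rangle_{B_1}\le C_\xi\langle|\Delta_k|\rangle_{B_1}\le C_\xi\big(\omega(r_kM_k^2)+W(r_k)\big)\le C_\xi\,d_k^{2p'} .$$
Hence $\|F_k(\cdot,\xi)-G_k(\xi)\|_{L^{p'}}\le C_\xi d_k^2/t_k\to0$, which proves (3.1).

Lemma 3 now yields $w$ with $\psi(|Dw|)\in L^1(B_1)$ and $\operatorname{div}G(Dw)=0$, for which (3.3) holds.

**Step 4: $w$ is $C^1$.** If $t=0$, then $G$ is linear and positive definite, and (R1) applies.

If $t>0$, then $s_k\to0$ by (4.4). So (H8) gives, for $\xi\neq0$,
$$A(\xi)=\lim_{k\to\infty}\ \Phi_k'(|\xi|)\,\frac{\bar a_k(s_k\xi)}{\varphi'(s_k|\xi|)}=\Phi'(|\xi|)\frac\xi{|\xi|}.$$
Thus $h(y)=Py+tw(y)$ solves the $\Phi$-Laplace system. Passing to the limit in (4.5) and integrating in $\tau$ gives $\Phi(|Dh|)\le1+|Dw|+\psi(|Dw|)\in L^1$. Hence $h\in W^{1,\Phi}_{\rm loc}$.

For a unit matrix $e$ we have $\Phi'(\tau)=A(\tau e)\cdot e$. So $\Phi\in C^2(0,\infty)$ and
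$$\Phi''(\tau)=DA(\tau e)e\cdot e\simeq\Phi'(\tau)/\tau .$$
Condition (H4) for $A$ now gives (1.1). By (R2), $h$ is $C^1$, and hence so is $w$.

**Step 5: conclusion.** Take $\xi=Dw(0)$ and $\zeta_k=Q_k+\lambda_k\xi$. The mean minimizes the quadratic deviation, so Lemma 2 gives
$$\begin{aligned}M(\theta B^k)^2E(\theta B^k)^2&\le\big\langle|V(Du)-V(\zeta_k)|^2\big\rangle_{\theta B^k}\\&\le C\lambda_k\mu_k\,\big\langle(F_k(y,Dw_k)-F_k(y,\xi))\cdot(Dw_k-\xi)\big\rangle_{B_\theta}.\end{aligned}$$
Divide by $\lambda_k\mu_k=d_k^2M_k^2$. For $\theta\le\frac18$, test (3.3), whose two sides are nonnegative, with a smooth $\eta$ satisfying $\mathbf 1_{B_\theta}\le\eta\le\mathbf 1_{B_{2\theta}}$. We obtain
$$\limsup_{k\to\infty}\frac{E(\theta B^k)^2}{d_k^2}\le C\,\big\langle\big(G(Dw)-G(Dw(0))\big)\cdot\big(Dw-Dw(0)\big)\big\rangle_{B_{2\theta}},$$
with $C$ independent of $\theta$. Since $Dw$ and $G$ are continuous, the right side tends to $0$ as $\theta\to0$. This proves (4.3). ∎

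## 5. Proof of Theorem 1

**The iteration.** Let $\varepsilon$ be as in Proposition 4, and fix $\delta\in(0,1)$ with $K(\delta)\le\varepsilon/2$. Let $x_0\in\Omega_0$. There is $r_0\in(0,1)$ such that
$$B_{r_0}(x)\Subset\Omega,\qquad E(B_{r_0}(x))<\varepsilon/2,\qquad r_0M(B_{r_0}(x))^2<\delta$$
for $x=x_0$. By continuity, the same holds for all $x$ in a neighbourhood $U$ of $x_0$.

Define $e_0=\varepsilon/2$ and $e_{j+1}=\frac12\big(e_j+K(2^{-j}\delta)\big)$. Then $e_j\le\varepsilon/2$ and $e_j\to0$.

Fix $x\in U$. We construct radii $r_j$ with $\varepsilon r_j\le r_{j+1}\le r_j/8$ such that $E_j=E(B_{r_j}(x))$ and $M_j=M(B_{r_j}(x))$ satisfy
$$E_j\le e_j,\qquad r_jM_j^2\le2^{-j}\delta.\tag{5.1}$$
This holds for $j=0$. If it holds for $j$, then $E_j+\kappa(B_{r_j}(x))\le e_j+K(2^{-j}\delta)\le\varepsilon$. Take $\theta$ from Proposition 4 and put $r_{j+1}=\theta r_j$. Then $E_{j+1}\le e_{j+1}$ and $r_{j+1}M_{j+1}^2\le\frac18r_j\cdot4M_j^2$, which gives (5.1) for $j+1$.

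By (5.1), $x\in\Omega_0$. Thus $U\subset\Omega_0$, and $\Omega_0$ is open.

**Hölder continuity.** By (4.1), $M_{j+1}\le(1+\varepsilon^{-n/2}e_j)M_j$, and these factors tend to $1$. Also $M_0^2\le1/r_0$. So for every $\alpha\in(0,1)$ there is $C_\alpha$, independent of $j$ and of $x\in U$, with
$$M_j^2\le C_\alpha8^{j(1-\alpha)}\le C_\alpha r_j^{\alpha-1}.$$
Given $0<\rho\le r_0$, choose $j$ with $r_{j+1}<\rho\le r_j$. By (4.2),
$$\langle|Du|\rangle_{B_\rho(x)}\le\varepsilon^{-n}\langle|Du|\rangle_{B_{r_j}(x)}\le C\varepsilon^{-n}M_j^2\le C_\alpha'\,\rho^{\alpha-1}.$$
Morrey's Dirichlet growth theorem gives $u\in C^{0,\alpha}_{\rm loc}(U,\mathbb R^N)$.

**The singular set.** Since $V(Du)\in L^2(\Omega)$, almost every point is an $L^2$-Lebesgue point of $V(Du)$. Every such point lies in $\Omega_0$, so $|\Omega\setminus\Omega_0|=0$.

Finally, given a ball $B$, let $V(Q)=\langle V(Du)\rangle_B$. By Lemma 2 and Jensen's inequality for $\varphi_{|Q|}$,
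$$|V(\langle Du\rangle_B)-V(Q)|^2\le C\big\langle\varphi_{|Q|}(|Du-Q|)\big\rangle_B\le C\big\langle|V(Du)-\langle V(Du)\rangle_B|^2\big\rangle_B .$$
If $x\notin\Sigma_1\cup\Sigma_2$, there are radii $r\to0$ along which, for $B=B_r(x)$, the right side tends to $0$ and $\langle Du\rangle_B$ stays bounded. Along these radii $M(B)$ is bounded and $E(B)\to0$. Hence $x\in\Omega_0$. ∎

**Remark.** The power modulus in (H4) was used only to verify (1.1); elsewhere any modulus of continuity suffices. A recent preprint of Ok [O2, Theorem 1.1] proves (R2) without (1.1). Granting that result, the same proof gives Theorem 1 with an arbitrary modulus of continuity in (H4). Theorem 1 as stated does not depend on [O2].
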